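\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Strong quasi-disjointness of PI systems]{A short proof that PI systems are strongly quasi-disjoint from all minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Ye proved that minimal {\bf PI} systems are quasi-disjoint, and minimal {\bf AI} systems strongly quasi-disjoint, from all minimal systems. We give a short, self-contained proof of a stronger statement: the two notions of quasi-disjointness coincide, and every minimal {\bf PI} system is strongly quasi-disjoint from all minimal systems. The coincidence answers a question of Xu and Ye. Their characterization of quasi-disjointness and their theorem on factors are also recovered.
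\end{abstract}

\maketitle

\section{Introduction}

By a {\it system} $(X,T)$ we mean a compact metric space $X$ together with a homeomorphism $T$ of $X$. A closed $T\times S$-invariant set $J\subset X\times Y$ whose two coordinate projections are onto is called a {\it joining} of $(X,T)$ and $(Y,S)$. Following Furstenberg \cite{Fur67}, the two systems are {\it disjoint} when they have no joining other than $X\times Y$.

\medskip

A nontrivial common rotation factor prevents disjointness, and one may ask when it accounts for all the dependence between two systems. In ergodic theory this is the subject of Berg's quasi-disjointness \cite{Berg71,Berg72}. Moreira, Richter and Robertson \cite{MRR23} recast Berg's notion in terms of joinings, and showed for all countable groups that measurably distal systems are quasi-disjoint from every system. On the topological side, it follows from the work of Ellis, Glasner and Shapiro \cite{EGS76} that a minimal {\bf PI} system and a minimal system are disjoint as soon as their maximal equicontinuous factors are (see also \cite[Section 3]{Rau}). Recently Xu and Ye \cite{XY} developed a topological theory of quasi-disjointness, which allows these factors to be arbitrary.

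\medskip

We recall their definitions. Let $(X,T)$ and $(Y,S)$ be minimal, with maximal equicontinuous factors $\pi_X:X\to X_{eq}$ and $\pi_Y:Y\to Y_{eq}$. Their maximal common equicontinuous factor is a rotation of a compact abelian group $K=Eq(X,Y)$. Denote the factor maps by $\alpha:X\to K$ and $\beta:Y\to K$, and put
\[
\gamma:X\times Y\to K,\qquad \gamma(x,y)=\alpha(x)-\beta(y).
\]
This map is onto and $T\times S$-invariant. The systems are {\it quasi-disjoint}, written $X\perp_Q Y$, if no joining $J\neq X\times Y$ satisfies $(\pi_X\times\pi_Y)(J)=X_{eq}\times Y_{eq}$. They are {\it strongly quasi-disjoint}, written $X\perp_{SQ}Y$, if $\gamma^{-1}(z)$ is minimal for a residual set of $z\in K$.

Xu and Ye left open whether the two properties are the same, and expected that they are not \cite[Section 7]{XY}. Our first result shows that they are.

\begin{thm}\label{main1}
For minimal systems $(X,T)$ and $(Y,S)$ the following are equivalent.
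\begin{enumerate}
\item Some fiber of $\gamma$ contains exactly one minimal set.
\item $X\perp_Q Y$.
\item There is a dense $G_\delta$ set $\Omega\subset K$ such that $\gamma^{-1}(z)$ is minimal for all $z\in\Omega$; that is, $X\perp_{SQ}Y$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{XY}, where the fibers in (3) are only asserted to contain a unique minimal set. The next result is \cite[Theorem 1.2]{XY}.

\begin{thm}\label{main2}
Let $X,Y$ be minimal systems and let $Z$ be a factor of $X$. If $X$ is (strongly) quasi-disjoint from $Y$, then so is $Z$.
\end{thm}

The main theorem of Xu and Ye \cite[Theorem 1.3]{XY} gives quasi-disjointness for {\bf PI} systems and strong quasi-disjointness for the smaller class of {\bf AI} systems. We prove the stronger conclusion for the larger class.

\begin{thm}\label{main3}
If $X$ is a minimal {\bf PI} system, in particular if it is a minimal {\bf AI} system, then $X\perp_Q Y$ and $X\perp_{SQ}Y$ for every minimal system $Y$.
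\end{thm}

Two observations make the proof short. First, quasi-disjointness says that $\gamma$ maps no proper closed invariant set onto $K$. The classical argument that an irreducible map of compact metric spaces is almost one to one (see, for instance, \cite[Section 2]{GL}) then shows that the generic fiber is minimal. So {\bf AI} systems need no separate treatment. Second, we join every level of the {\bf PI} tower with $X_{eq}$ before starting the induction. The maximal equicontinuous factor then stays fixed along the tower, and an equicontinuous step reduces to a finite covering argument. As a result we use neither the regionally proximal relation, nor the reduction to group extensions and their decomposition, nor semiopen maps, nor distal points. All of these enter the proof in \cite{XY}.

Several ingredients are borrowed. Lemma \ref{measure} is McMahon's \cite{McM78}. The implication (1) $\Rightarrow$ (2) of Theorem \ref{main1} and the proximal step follow \cite{XY}. The idea of thickening a joining and applying McMahon's lemma appears for group extensions in \cite[Lemma 5.3]{XY}, and it has measure-theoretic forerunners in \cite{Fur67,MRR23}. We prove all of these here, and take for granted only the textbook facts in Subsection \ref{basics}.

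\subsection*{Organization of the paper}
Section 2 fixes terminology and proves three elementary lemmas. Theorem \ref{main1} is proved in Section 3. Section 4 contains the proof of Theorem \ref{main2} and a lifting lemma, from which Theorem \ref{main3} is deduced in Section 5. Section 6 gives a consequence, a remark and a question.

\section{Preliminaries}

\subsection{Basic notions}\label{basics}
Metrics are denoted by $\rho$, and the transformation of any factor or extension of $(X,T)$ is again denoted by $T$. A point is {\it minimal} if it belongs to a minimal set. We use the following standard facts (see \cite{Aus88}).
\begin{itemize}
\item A minimal system has an invariant Borel probability measure, and any such measure has full support.
\item Every factor map from a minimal system $X$ onto an equicontinuous system factors through $\pi_X$.
\item A minimal equicontinuous system is a rotation of a compact metrizable abelian group, in which any point may be taken as $0$. A factor map between minimal rotations that sends $0$ to $0$ is a group homomorphism.
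\end{itemize}
The factor $K=Eq(X,Y)$ is the rotation on the dual of the group of common continuous eigenvalues of $X$ and $Y$. We use only its defining property: if $W$ is an equicontinuous factor of both systems, then every factor map $X\to W$ factors through $\alpha$, and every factor map $Y\to W$ factors through $\beta$.

A factor map $\pi:X\to Z$ of minimal systems is {\it proximal} if $\inf_n\rho(T^nx,T^nx')=0$ whenever $\pi(x)=\pi(x')$. It is {\it equicontinuous} if for each $\ep>0$ there is $\delta>0$ such that
\begin{equation}\label{equi}
\pi(x)=\pi(x')\ \text{ and }\ \rho(x,x')<\delta\quad\Longrightarrow\quad \sup_{n\in\Z}\rho(T^nx,T^nx')\le\ep .
\end{equation}
A minimal system $X$ is {\it strictly} {\bf PI} if it has a tower of factors $p_\xi:X\to X_\xi$, indexed by the ordinals $\xi\le\eta$, such that $X_0$ is a point, $X_\eta=X$, each map $X_{\xi+1}\to X_\xi$ is proximal or equicontinuous, and $X_\xi=\varprojlim_{\zeta<\xi}X_\zeta$ at limit ordinals. It is {\bf PI} if some minimal proximal extension of it is strictly {\bf PI} \cite{EGS75}.

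One defines {\bf AI} systems by putting almost one to one extensions in place of proximal ones. An almost one to one extension $\pi$ of minimal systems is proximal. Indeed, suppose $\pi^{-1}(z_0)=\{x_0\}$ and $\pi(x)=\pi(x')$. If $T^{n_i}\pi(x)\to z_0$, then both $T^{n_i}x$ and $T^{n_i}x'$ tend to $x_0$. Hence every {\bf AI} system is {\bf PI}.

\medskip

For the rest of the paper, $(X,T)$ and $(Y,S)$ are minimal systems.

\subsection{Minimal sets in products}

\begin{lem}\label{dense}
If $M\subset X\times Y$ is a minimal set, then the sets $(T^n\times\id)M$, $n\in\Z$, are minimal and their union is dense. In particular, minimal points are dense in $X\times Y$.
\end{lem}

\begin{proof}
The sets are minimal because $T\times\id$ commutes with $T\times S$. If $(x,y)\in M$, their union contains $(T^mx,S^ny)$ for all $m,n\in\Z$.
\end{proof}

Write $\alpha=\phi\circ\pi_X$ and define
\[
\gamma_0:X_{eq}\times Y\to K,\qquad \gamma_0(g,y)=\phi(g)-\beta(y),
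\]
so that $\gamma=\gamma_0\circ(\pi_X\times\id)$. The next lemma is the familiar description of the minimal sets in a product with a rotation. For equicontinuous $Y$, compare \cite[Section 3]{MRR23}.

\begin{lem}\label{rotation}
The minimal subsets of $X_{eq}\times Y$ are exactly the fibers of $\gamma_0$.
\end{lem}

\begin{proof}
Put $G=X_{eq}$, and choose its zero so that $\phi$ is a group homomorphism. Fix a minimal set $M\subset G\times Y$. Its translates $g+M=\{(g+h,y):(h,y)\in M\}$ are minimal, so any two of them are equal or disjoint. They cover $G\times Y$, since $M$ projects onto $Y$.

Let $H$ be the closed subgroup $\{g\in G:g+M=M\}$. For each $y$, the set $\psi(y)=\{g:(g,y)\in M\}$ is a single coset of $H$: if $g,g'\in\psi(y)$, then $(g'-g)+M$ meets $M$ and so equals $M$. The map $\psi:Y\to G/H$ is equivariant and has closed graph, so it is a factor map. Thus $G/H$ is a common equicontinuous factor of $X$ and $Y$. The map $X\to G\to G/H$ therefore factors through $\alpha$, which means that $\ker\phi\subset H$.

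Being continuous and invariant, $\gamma_0$ takes a constant value $c$ on $M$, and hence the value $\phi(g)+c$ on $g+M$. If two translates $g+M$ and $g'+M$ give the same value, then $g-g'\in\ker\phi\subset H$ and the translates coincide. So each fiber of $\gamma_0$ is a single translate of $M$.
\end{proof}

\begin{cor}\label{full}
For a closed invariant set $J\subset X\times Y$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\gamma(J)=K$;
\item[(b)] $(\pi_X\times\id)(J)=X_{eq}\times Y$;
\item[(c)] $(\pi_X\times\pi_Y)(J)=X_{eq}\times Y_{eq}$.
\end{enumerate}
\end{cor}

\begin{proof}
Under (a), the closed invariant set $(\pi_X\times\id)(J)$ meets every fiber of $\gamma_0$, so it contains every fiber by Lemma \ref{rotation}. This gives (b), and (b) clearly gives (c). Finally, (c) gives (a) because $\gamma$ factors through $\pi_X\times\pi_Y$.
\end{proof}

We call a closed invariant set {\it full} if it satisfies these conditions. By minimality of $X$ and $Y$, every nonempty closed invariant subset of $X\times Y$ is a joining. Hence {\it $X\perp_Q Y$ if and only if $X\times Y$ is the only full set}.

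\subsection{Sections of invariant sets}
For $N\subset X\times Y$ and $x\in X$, put $N[x]=\{y\in Y:(x,y)\in N\}$.

\begin{lem}[McMahon]\label{measure}
Let $\nu$ be an invariant probability measure on $Y$, and let $N\subset X\times Y$ be closed and invariant. If $\pi_X(x)=\pi_X(x')$, then $\nu(N[x]\,\triangle\,N[x'])=0$.
\end{lem}

\begin{proof}
By compactness, an open set containing $N[x]$ also contains $N[x']$ for all $x'$ near $x$. Since $\nu$ is outer regular, $\nu(N[x']\setminus N[x])\to0$ as $x'\to x$. In particular, $x\mapsto\nu(N[x])$ is upper semicontinuous. This function is invariant, since $N[Tx]=S(N[x])$, and so it is constant by minimality. Consequently
\[
\nu(N[x]\,\triangle\,N[x'])=2\nu(N[x']\setminus N[x])\to0\qquad\text{as }x'\to x.
\]
Thus $x\mapsto 1_{N[x]}$ is a continuous map from $X$ to $L^1(\nu)$, and it intertwines $T$ with the isometry $f\mapsto f\circ S^{-1}$. Its image is an equicontinuous factor of $X$, so the map factors through $\pi_X$.
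\end{proof}

\section{Proof of Theorem \ref{main1}}

\begin{proof}
(1) $\Rightarrow$ (2). Let $M$ be the only minimal set in some fiber of $\gamma$. The automorphism $T^n\times\id$ of $X\times Y$ permutes the fibers of $\gamma$, so $(T^n\times\id)M$ is also the only minimal set in its fiber. A full set $J$ meets that fiber in a nonempty closed invariant set, and hence contains $(T^n\times\id)M$. This holds for all $n$, so $J=X\times Y$ by Lemma \ref{dense}.

\medskip
(2) $\Rightarrow$ (3). For a nonempty open set $U\subset X\times Y$, let $J_U$ be the set of points whose orbit misses $U$, and put
\[
O(U)=K\setminus\gamma(J_U)=\{z\in K:\text{every orbit in }\gamma^{-1}(z)\text{ meets }U\}.
\]
Since $J_U$ is a proper closed invariant set, it is not full. So $O(U)$ is open and {\it nonempty}.

If an open set $V\subset K$ meets $\gamma(U)$, we may apply this to $U\cap\gamma^{-1}(V)$ and obtain
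\[
\emptyset\ne O\bigl(U\cap\gamma^{-1}(V)\bigr)\subset O(U)\cap V.
\]
Therefore $\gamma(U)\subset\overline{O(U)}$.

Let $\mathcal B$ be a countable base of nonempty open subsets of $X\times Y$. The boundary of an open set is closed and nowhere dense, so
\[
\Omega=K\setminus\bigcup_{U\in\mathcal B}\bigl(\overline{O(U)}\setminus O(U)\bigr)
\]
is a dense $G_\delta$ set. Take $z\in\Omega$ and any $U\in\mathcal B$ that meets $\gamma^{-1}(z)$. Then $z\in\gamma(U)\subset\overline{O(U)}$, and hence $z\in O(U)$. So every orbit in $\gamma^{-1}(z)$ meets $U$. This shows that $\gamma^{-1}(z)$ is minimal.

\medskip
(3) $\Rightarrow$ (1) is trivial.
\end{proof}

\section{Factors and extensions}

\subsection{Factors}
The following proof is not needed for Theorem \ref{main3}.

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} it suffices to treat $\perp_Q$. Let $\pi:X\to Z$ be the factor map. The set $L=\{(\pi_X(x),\pi(x)):x\in X\}$ is minimal in $X_{eq}\times Z$, so it is a fiber of the map $\gamma_0$ of the pair $(X,Z)$, by Lemma \ref{rotation}. That map depends on $z\in Z$ only through $\pi_Z(z)$. Hence $(g,z)\in L$ and $\pi_Z(z')=\pi_Z(z)$ imply $(g,z')\in L$.

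Let $J\subset Z\times Y$ be full, and let $(g,y)\in X_{eq}\times Y$. Choose $z$ with $(g,z)\in L$. By Corollary \ref{full}(b) there is $z'$ with $\pi_Z(z')=\pi_Z(z)$ and $(z',y)\in J$. Then $(g,z')\in L$, so some $x\in X$ has $\pi_X(x)=g$ and $(\pi(x),y)\in J$. Thus $(\pi\times\id)^{-1}(J)$ is full. If $X\perp_Q Y$, it equals $X\times Y$, and so $J=Z\times Y$.
\end{proof}

\subsection{A lifting lemma}

\begin{lem}\label{lift}
Let $\pi:X\to Z$ be a factor map, and let $J\subset X\times Y$ be a closed invariant set with $(\pi\times\id)(J)=Z\times Y$. Then $J=X\times Y$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\pi$ is proximal;
\item[(ii)] $\pi$ is equicontinuous, and $\pi_X$ is constant on each fiber of $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $(x,y)$ belong to a minimal set $M$. Choose $x'$ with $\pi(x')=\pi(x)$ and $(x',y)\in J$, and choose $n_i$ with $\rho(T^{n_i}x,T^{n_i}x')\to0$. Any limit point of $(T^{n_i}x,S^{n_i}y)$ lies in $M\cap J$, so $M\subset J$. Thus $J$ contains all minimal points, and these are dense by Lemma \ref{dense}.

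\medskip
(ii) Fix an invariant probability measure $\nu$ on $Y$. Let $\ep>0$, take $\delta$ as in \eqref{equi}, and put
\[
N=\Bigl\{(x,y):\text{there is }x'\in X\text{ with }(x',y)\in J\text{ and }\sup_{n\in\Z}\rho(T^nx,T^nx')\le\ep\Bigr\}.
\]
This set is invariant, and it is closed by compactness.

Fix $x\in X$, and cover the fiber $F=\pi^{-1}(\pi(x))$ by open $\delta$-balls with centers $x_1,\dots,x_k\in F$. For each $y\in Y$ there is $x'\in F$ with $(x',y)\in J$. If $\rho(x_i,x')<\delta$, then $y\in N[x_i]$ by \eqref{equi}. Hence
\[
Y=N[x_1]\cup\dots\cup N[x_k].
\]
Since $\pi_X(x_i)=\pi_X(x)$, Lemma \ref{measure} shows that each $N[x_i]$ agrees with $N[x]$ up to a null set. So the closed set $N[x]$ has measure one, and it equals $Y$ because $\nu$ has full support.

Thus $N=X\times Y$, and every point of $X\times Y$ is within $\ep$ of $J$. As $\ep$ is arbitrary and $J$ is closed, $J=X\times Y$.
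\end{proof}

\section{Systems strongly quasi-disjoint from all minimal systems}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $X$ be {\bf PI} and let $J\subset X\times Y$ be full. By Theorem \ref{main1} it is enough to show that $J=X\times Y$.

Let $\theta:\widetilde X\to X$ be a proximal extension with $\widetilde X$ strictly {\bf PI}. Proximal points of an equicontinuous system are equal, so $\pi_{\widetilde X}$ factors through $\theta$. Hence $\pi_X\circ\theta$ is the maximal equicontinuous factor map of $\widetilde X$, and $(\theta\times\id)^{-1}(J)$ is full. It suffices to show that this set is $\widetilde X\times Y$. We may therefore assume that $X$ itself is strictly {\bf PI}, with tower $p_\xi:X\to X_\xi$, $\xi\le\eta$.

Define
\[
q_\xi=(p_\xi,\pi_X):X\to X_\xi\times X_{eq},\qquad Z_\xi=q_\xi(X),\qquad J_\xi=(q_\xi\times\id)(J).
\]
Each $Z_\xi$ is a minimal system, which we equip with the maximum of the two coordinate metrics. We show by induction that $J_\xi=Z_\xi\times Y$. Since $q_\eta$ is injective, the case $\xi=\eta$ proves the theorem.

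\medskip
\noindent{\bf Initial step.} Here $Z_0=X_{eq}$, and the claim is Corollary \ref{full}(b).

\medskip
\noindent{\bf Successor step.} Suppose that $J_\xi=Z_\xi\times Y$, and let $\pi:Z_{\xi+1}\to Z_\xi$ be the natural map. Two points in a fiber of $\pi$ have the same second coordinate, and their first coordinates lie in a fiber of $X_{\xi+1}\to X_\xi$. The distance between their $n$-th iterates is thus the distance between the $n$-th iterates of their first coordinates. So $\pi$ is proximal or equicontinuous, as $X_{\xi+1}\to X_\xi$ is.

Moreover, $\pi_{Z_{\xi+1}}\circ q_{\xi+1}$ maps $X$ onto an equicontinuous system, so it factors through $\pi_X$. In other words, $\pi_{Z_{\xi+1}}$ depends only on the second coordinate, and hence it is constant on each fiber of $\pi$. Since $(\pi\times\id)(J_{\xi+1})=J_\xi=Z_\xi\times Y$, Lemma \ref{lift} gives $J_{\xi+1}=Z_{\xi+1}\times Y$.

\medskip
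\noindent{\bf Limit step.} Let $\xi$ be a limit ordinal and let $(x,y)\in X\times Y$. The compact sets
\[
\{x'\in X:q_\zeta(x')=q_\zeta(x)\text{ and }(x',y)\in J\},\qquad\zeta<\xi,
\]
decrease with $\zeta$, and they are nonempty by the induction hypothesis. A point $x'$ in their intersection satisfies $q_\xi(x')=q_\xi(x)$ and $(x',y)\in J$. Hence $(q_\xi(x),y)\in J_\xi$.
\end{proof}

\section{Remarks and questions}

Question 7.1 of \cite{XY} asks for a minimal proximal extension $X$ of $X_{eq}$ such that the minimal points of $X\times X$ do not form a residual set. Such an $X$ is {\bf PI}, so the following corollary shows that there is no example.

\begin{cor}
If $X\perp_Q Y$, then the minimal points of $X\times Y$ form a residual set. In particular, this holds whenever $X$ is {\bf PI}.
\end{cor}

\begin{proof}
With $\Omega$ as in Theorem \ref{main1}, the invariant $G_\delta$ set $\gamma^{-1}(\Omega)$ consists of minimal points. Its closure is mapped onto $K$ by $\gamma$, so it is full and equals $X\times Y$.
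\end{proof}

\begin{rem}
Our argument does not use, or reprove, the statement in \cite[Section 5]{XY} that quasi-disjointness lifts through an arbitrary equicontinuous extension. That step is delicate, because a given fiber of $\gamma$ with a unique minimal set can lose this property in a group extension.

For example, let $1,a,b$ be rationally independent. Let $Y=\T^2$ with $(s,t)\mapsto(s+a,t+s)$, and let $X=Y\times\T$ be its product with the rotation $r\mapsto r+b$. For both pairs $(Y,Y)$ and $(X,Y)$ we have $K=\T$ and $\gamma=s-s'$, where primes denote the coordinates of the second system. In $Y\times Y$ the fiber over $b$ is conjugate to $X$ via $(s,t,t-t')$, so it is minimal. In $X\times Y$ the fiber over $b$ carries the nonconstant invariant function $t-t'-r$. So the fiber lifted in the proof of \cite[Lemma 5.4]{XY} cannot be chosen arbitrarily. Joining the tower with $X_{eq}$ avoids this difficulty.
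\end{rem}

The method says nothing about the converse of Theorem \ref{main3}. In the measure-theoretic setting, the corresponding converse fails \cite[Section 4]{MRR23}.

\begin{ques}
Must a minimal system that is quasi-disjoint from all minimal systems be {\bf PI}?
\end{ques}

\end{document}
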